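\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\crd}{cr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Chain recurrent sets and singular discs]{Singular discs and the dimension of generic chain recurrent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B20; Secondary 54C55, 54F45, 57P05}
\keywords{ANR-space, chain recurrent point, free product, generalized manifold, general position, generic map}

\begin{abstract}
Let $\delta_2(X)$ be the least $d$ such that every map of a disc into $X$ can be approximated by maps with at most $d$-dimensional images. We prove that every compact ANR $X$ carries a nonempty open set of self-maps $f$ whose chain recurrent sets satisfy $\dim CR(f)\ge\delta_2(X)-2$. The estimate is exact for generalized manifolds and for ANRs of dimension at most $3$. Such a space therefore belongs to the class 0-$CR$ of compacta with generically zero-dimensional $CR(f)$ if and only if $\delta_2(X)\le2$. All compact topological manifolds are in 0-$CR$, whereas for each $n\ge3$ there is a generalized $n$-manifold on which a generic map has $\dim CR(f)=n-2$. An arbitrary compact ANR satisfies Borsuk's condition $(\Delta)$ if and only if its disjoint union with every cube is in 0-$CR$.
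\end{abstract}

\maketitle

\section{Introduction}

All maps are continuous, and mapping spaces $C(Y,X)$ carry the uniform metric $\hat d$. A property is \emph{generic} if it holds on a residual set. A point $x$ of a compactum $X$ is \emph{chain recurrent} for $f\in C(X,X)$ if for every $\epsilon>0$ there are points $x=x_0,x_1,\dots,x_n=x$, $n\ge1$, with $d(f(x_{i-1}),x_i)<\epsilon$. These points form a compact set $CR(f)$. Let $\crd(X)$ be the least $m\in\{0,1,\dots,\infty\}$ such that $\dim CR(f)\le m$ for a generic $f$. The compacta with $\crd(X)=0$ form the class 0-$CR$ of Krupski, Omiljanowski and Ungeheuer~\cite{KOU}.

This class contains PL-manifolds \cite{AHK}, graphs \cite{Y}, and all polyhedra and locally connected curves \cite{KOU}. On a perfect ANR from 0-$CR$, a generic $CR(f)$ is a Cantor set \cite[Corollary 6.7]{KOU}. The spaces outside 0-$CR$ found in \cite{KOU} owe this to a shortage of self-maps. ANRs have no such shortage, and \cite[Question 10.2]{KOU} asks about them, about topological manifolds, and about products, cones and suspensions.

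We show that the matter is governed by general position. Put $I=[-1,1]$. For an ANR $X$, let $\delta_k(X)$ be the least $d\in\{0,1,\dots,\infty\}$ such that the maps $\sigma$ with $\dim\sigma(I^k)\le d$ are dense in $C(I^k,X)$. We say that $X$ \emph{satisfies $(\Delta)$} if $\delta_k(X)\le k$ for all $k$. This is the approximation form of a condition of Borsuk \cite[Ch.~VII]{Bor}. Our main result, proved in Section~\ref{s:discs}, is that
$$\crd(X)\ge\delta_2(X)-2\qquad\text{for every compact ANR }X.$$
No homological assumption is made. In particular, zero-dimensionality of generic chain recurrent sets forces every singular disc to be approximable by discs with at most two-dimensional images.

In Section~\ref{s:gm} we combine this with an upper bound from Section~\ref{s:upper}. For generalized manifolds of any dimension, and for all compact ANRs of dimension at most $3$, we obtain
$$\crd(X)=\max\{\delta_2(X)-2,\,0\}.$$
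This determines which of these spaces belong to 0-$CR$. Topological manifolds do. The generalized $n$-manifolds of Daverman and Walsh \cite{DW} have the same local homology, and become manifolds when multiplied by a line, yet a generic self-map of such a space has $\dim CR(f)=n-2$. Section~\ref{s:cubes} gives a dynamical characterization of $(\Delta)$ for arbitrary compact ANRs and treats products, cones and suspensions. We do not know whether every ANR in 0-$CR$ satisfies $(\Delta)$; see Section~\ref{s:final}.

The upper bound develops the filtration by skeleta used for polyhedra in \cite{KOU}. For the lower bound we use Conley's Lyapunov functions \cite{Con} and maps that factor through a disc. The difficulty is that removing a set of small dimension from a forward invariant region leaves something which is two-dimensional only in a cohomological sense. It need not visibly contain a singular disc. We show that the dynamics induces a homomorphism $H\to H*H$ on the fundamental group $H$ of the region, and we deduce from Grushko's theorem that the required discs do exist. This step is in the spirit of Kan's theorem that comonoids in the category of groups are free \cite{Kan}. For another recent use of stable covering properties in generic dynamics, see \cite{KKO}.

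\section{Some general properties}

From now on $X$ is a compact ANR, $D=I^2$, and $S$ is the boundary of $D$. The following properties of ANRs are standard \cite{Bor}.
\begin{itemize}
\item[(A1)] For each $\alpha>0$, any two sufficiently close maps into $X$ are joined by a homotopy with tracks of diameter less than $\alpha$.
\item[(A2)] For each $\alpha>0$ there is $\epsilon>0$ with the following property. If $A$ is closed in a compactum $Y$ and $f\in C(Y,X)$, then every map $A\to X$ that is $\epsilon$-close to $f|A$ extends to a map $\alpha$-close to $f$. In particular, restriction $C(Y,X)\to C(A,X)$ is an open map.
\item[(A3)] The identity of $X$ is approximable by maps that factor through finite polyhedra. If $K$ is compact, $O$ is open and $K\subset O\subset X$, then the inclusion $K\to O$ is homotopic to a map that factors through a finite polyhedron.
\end{itemize}
We have $\delta_0(X)=0$, and $\delta_1(X)\le1$ because short paths can be replaced by small arcs.

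For a compactum $Z$, write $d_{m+1}(Z)<\epsilon$ if $Z$ has a finite open cover of mesh less than $\epsilon$ in which each point lies in at most $m+1$ members. This holds for all $\epsilon$ exactly when $\dim Z\le m$. If $Z\subset X$ and $d_{m+1}(Z)<\epsilon$, the same is true of all compacta in some neighborhood of $Z$. Hence the maps with at most $m$-dimensional images form a $G_\delta$-subset of $C(Y,X)$. Since $f\mapsto CR(f)$ is upper semicontinuous \cite{BF}, the set $\{f:d_{m+1}(CR(f))<\epsilon\}$ is open.

\begin{lemma}\label{l:skel}
Let $P$ be a triangulated finite polyhedron with skeleta $P^k$. A generic $s\in C(P,X)$ satisfies $\dim s(P^k)\le k$ for all $k$ such that $\delta_k(X)\le k$.
\end{lemma}

\begin{proof}
Fix such a $k$. A simplex $T$ of $P^k$ is homeomorphic to a retract of $I^k$, so the maps with at most $k$-dimensional images form a dense $G_\delta$-subset of $C(T,X)$. By (A2), its preimage in $C(P,X)$ is a dense $G_\delta$. Apply Baire's theorem and the sum theorem for dimension.
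\end{proof}

\begin{proposition}[\cite{BF}]\label{p:BF}
A point $x$ lies outside $CR(g)$ exactly when some open set $U$ satisfies $x\notin U$, $g(x)\in U$ and $g(\overline U)\subset U$.
\end{proposition}

\begin{lemma}[cf.\ \cite{Con}]\label{l:lyap}
For each $g\in C(X,X)$ there is a map $L:X\to\mathbb R$ such that $L\circ g\le L$ on $X$ and $L\circ g<L$ on $X\setminus CR(g)$.
\end{lemma}

\begin{proof}
For $x$ and $U$ as in Proposition~\ref{p:BF}, take $\lambda:X\to[0,1]$ equal to $0$ on $g(\overline U)\cup\{g(x)\}$ and to $1$ off $U$. Then $\lambda\circ g\le\lambda$, with strict inequality near $x$. Countably many such neighborhoods cover $X\setminus CR(g)$. Put $L=\sum2^{-n}\lambda_n$.
\end{proof}

Let $\mathcal F=((A_i,B_i))_{i=1}^r$ be a family of pairs of disjoint closed subsets of $X$, and let $\mathcal F|k$ consist of its first $k$ pairs. We call $\mathcal F$ \emph{essential on} a compact set $Z\subset X$ if $Z\cap L_1\cap\dots\cap L_r\ne\emptyset$ whenever each $L_i$ is a partition in $X$ between $A_i$ and $B_i$. We need three facts.
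\begin{itemize}
\item[(E1)] $\dim Z\ge r$ if and only if some family of $r$ pairs is essential on $Z$.
\item[(E2)] Essentiality survives enlarging $Z$, enlarging the pairs, and passing to a subfamily. If $\mathcal F$ is inessential on $Z$, it is inessential on a closed neighborhood of $Z$.
\item[(E3)] If $\mathcal F$ is essential on $Z$, and $C$ is closed with $\dim C<r-k$, then $\mathcal F|k$ is essential on a compact subset of $Z\setminus C$.
\end{itemize}
The first is the theorem on partitions \cite{Eng}, and the second is immediate. For the third, use (E1) to choose partitions $L_{k+1},\dots,L_r$ whose intersection misses $C$, and take $Z\cap L_{k+1}\cap\dots\cap L_r$.

\begin{lemma}\label{l:stable}
Let $V\subset X$ be open and $\delta_k(V)\ge r\ge1$. There are a family $\mathcal F$ of $r$ pairs and a nonempty open set $\mathcal V\subset C(I^k,V)$ such that $\mathcal F$ is essential on $\sigma(I^k)$ for every $\sigma\in\mathcal V$.
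\end{lemma}

\begin{proof}
On some nonempty open subset of $C(I^k,V)$ all images have dimension at least $r$. By (E1) and (E2), each of these images carries an essential family whose sets are closures of finite unions of members of a fixed countable base. There are countably many such families. For each of them, the maps on whose images it is essential form a closed set, by (E2). One of these closed sets has an interior point.
\end{proof}

All our lower bounds come from the next lemma.

\begin{lemma}\label{l:descent}
Let $g\in C(X,X)$, let $\mathcal F$ be a family of $r$ pairs essential on $X$, and let $k<r$. Let $U$ be an open set, possibly empty, such that $g(\overline U)\subset U$ and $\mathcal F$ is inessential on $\overline U$. Assume that
\begin{itemize}
\item[$(*)$] if $O\supset U$ is open, $g(O)\subset O$, and $g(Z)\subset O$ for some compact set $Z$ on which $\mathcal F|k$ is essential, then $\mathcal F$ is essential on $\overline O$.
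\end{itemize}
Then $\dim CR(g)\ge r-k$.
\end{lemma}

\begin{proof}
Take $L$ from Lemma~\ref{l:lyap} and put
$$O_t=U\cup\{L<t\},\qquad N_t=\overline U\cup\{L\le t\}.$$
Then $g(O_t)\subset O_t$. The set $N_t$ equals $\overline U$ for small $t$ and $X$ for large $t$. By (E2), there is a least $t_0$ such that $\mathcal F$ is essential on $N_{t_0}$.

Suppose that $\dim CR(g)<r-k$. By (E3), $\mathcal F|k$ is essential on a compact set $Z\subset N_{t_0}\setminus CR(g)$. Then $g(Z)\subset O_{t_0}$, so by compactness $g(Z)\subset O_t$ for some $t<t_0$. By $(*)$, $\mathcal F$ is essential on $\overline{O_t}\subset N_t$. This contradicts the choice of $t_0$.
\end{proof}

\section{Skeleta and topological manifolds}\label{s:upper}

\begin{theorem}\label{t:upper}
Suppose that among any $m+1$ consecutive nonnegative integers there is a $k$ with $\delta_k(X)\le k$. Then $\crd(X)\le m$.
\end{theorem}

\begin{proof}
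Let $\mathcal K=\{k:\delta_k(X)\le k\}$. Given $f$ and $\epsilon>0$, it suffices to find $g$ with $\hat d(f,g)<2\epsilon$ and $d_{m+1}(CR(g))<3\epsilon$. Choose $0<\gamma<\epsilon$ such that $f$ sends $\gamma$-close points to $\epsilon$-close points.

Take a finite polyhedron $P$ and maps $p_0:X\to P$, $s:P\to X$ with $\hat d(sp_0,id)<\gamma/2$. Triangulate $P$ so that the $s$-images of closed stars of vertices have diameters less than $\gamma/2$. By Lemma~\ref{l:skel}, we may also assume that $\dim s(P^k)\le k$ for $k\in\mathcal K$.

The $p_0$-preimages of the open stars of the vertices $v$ cover $X$. Shrinking this cover once for each $k\in\mathcal K$ with $k<\dim P$, we get an open cover $\{W_v\}$ such that each point of $s(P^k)$ lies in at most $k+1$ of the sets $\overline{W_v}$. A partition of unity subordinate to $\{W_v\}$ defines a map $p:X\to P$. The point $p(x)$ lies in the smallest simplex containing $p_0(x)$, so $\hat d(sp,id)<\gamma$. Moreover, with $Y_k=p^{-1}(P^k)$,
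$$s(P^k)\subset\inte Y_k\qquad\text{for }k\in\mathcal K.$$

Let $\varphi:P\to P$ be a simplicial approximation of $p_0fs$, defined on a subdivision of $P$. Then $\varphi(P^k)\subset P^k$ and $\hat d(s\varphi,fs)<\gamma$. The map $g=s\varphi p$ satisfies $\hat d(f,g)<2\epsilon$ and $g(Y_k)\subset\inte Y_k$ for $k\in\mathcal K$. By Proposition~\ref{p:BF}, $CR(g)$ misses the boundaries of these sets $Y_k$. Put $Y_{-1}=P^{-1}=\emptyset$. Then $CR(g)$ is a finite disjoint union of compact sets
$$CR(g)\cap(Y_l\setminus Y_k),$$
where $k<l$ are consecutive elements of $\mathcal K\cup\{-1\}$. Note that $l-k\le m+1$.

The set $P^l\setminus P^k$ is covered by the open stars, in the barycentric subdivision, of the barycenters of the simplices of dimensions $k+1,\dots,l$. Two such stars belonging to different simplices of the same dimension are disjoint. Hence each point lies in at most $m+1$ of them. Their $p$-preimages have diameters less than $3\gamma$, so $d_{m+1}(CR(g))<3\epsilon$.
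\end{proof}

\begin{corollary}\label{c:delta}
Compact ANRs satisfying $(\Delta)$ belong to 0-$CR$. In particular, this is true of all compact topological manifolds, with or without boundary.
\end{corollary}

\begin{proof}
Only the second statement needs a proof. Given a map $\sigma$ of $I^k$ into a manifold, cut $I^k$ into cubes which $\sigma$ sends into charts. By PL approximation in a chart and by (A2), a generic map near $\sigma$ sends each of these cubes onto a set of dimension at most $k$. So manifolds satisfy $(\Delta)$.
\end{proof}

\section{Singular discs}\label{s:discs}

We begin with a lemma on groups and a lemma on curves.

\begin{lemma}\label{l:group}
Let $G=H_1*\dots*H_M$, let $1\ne b_i\in H_i$ for each $i$, and put $w=b_1\cdots b_M$. If a subgroup $P\subset G$ contains $w$ and is generated by fewer than $M$ elements, then there is a homomorphism $\chi:P\to\mathbb Z$ with $\chi(w)=1$.
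\end{lemma}

\begin{proof}
Consider the Bass--Serre tree whose vertices are the elements $x\in G$ and the cosets $xH_i$, with an edge of \emph{type} $i$ from $x$ to $xH_i$. The group $G$ acts on it preserving types, and the edge stabilizers are trivial. Hence $P$ is the free product of a free group and of the $P$-stabilizers of representatives of the $P$-orbits of vertices \cite[Ch.~I, \S5]{Ser}. By Grushko's theorem \cite{LS}, fewer than $M$ of these stabilizers are nontrivial. So there is an $i$ such that all vertices $xH_i$ have trivial $P$-stabilizers.

Put $w_j=b_1\cdots b_j$ and consider the path
$$1=w_0,\ w_0H_1,\ w_1,\ w_1H_2,\ \dots,\ w_{M-1}H_M,\ w_M=w.$$
It has exactly two edges of type $i$. They join $w_{i-1}$ and $w_i$ to $w_{i-1}H_i$, and they are distinct because $b_i\ne1$. An element of $P$ carrying one to the other would be nontrivial and would fix $w_{i-1}H_i$. So they lie in different $P$-orbits.

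For $x\in P$, let $\chi(x)$ be the algebraic number of times that a path from $1$ to $x$ traverses edges in the $P$-orbit of the first of these two edges. In a tree this does not depend on the path. It is additive in $x$ because the orbit is $P$-invariant, and $\chi(w)=1$.
\end{proof}

\begin{lemma}\label{l:curve}
If $W\subset X$ is open and $\dim W\ge2$, there is an embedding $b:S\to W$ which is null-homotopic in $W$.
\end{lemma}

\begin{proof}
The set $W$ is a countable union of locally connected continua, each contractible in $W$. One of them has dimension at least $2$. It is not a dendrite, so it contains a simple closed curve.
\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{p:main}
Let $V\subset X$ be open and connected, let $m\ge1$, and assume that $\delta_2(V)\ge m+2$. There are a closed set $E\subset X$ and maps $e:E\to S$, $\rho:D\to V$ with the following property. If $u:X\to D$ is any extension of $e$, then $\dim CR(g)\ge m$ for all $g\in C(X,X)$ sufficiently close to $\rho u$.
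\end{proposition}

\begin{proof}
\emph{Step 1. A disc and its cells.}
Take $\mathcal F=((A_i,B_i))_{i=1}^{m+2}$ and $\mathcal V\subset C(D,V)$ from Lemma~\ref{l:stable}, and let $\sigma\in\mathcal V$. Choose a triangulation of $D$ with triangles $T_1,\dots,T_N$, and open sets $V_j$ with $\sigma(T_j)\subset V_j\subset V$, so small that
\begin{equation}\label{e:adm}
\text{every }\sigma'\in C(D,X)\text{ with }\sigma'(T_j)\subset V_j\text{ for all }j\text{ belongs to }\mathcal V.
\end{equation}
By Lemma~\ref{l:skel}, we may assume that $\Gamma=\sigma(\bigcup_j\partial T_j)$ has dimension at most $1$.

\smallskip
\emph{Step 2. The maps $e$ and $\rho$.}
Let $E_0=A_1\cup B_1\cup A_2\cup B_2$. Choose $e_0:E_0\to S$ whose $i$th coordinate is $-1$ on $A_i$ and $1$ on $B_i$, for $i=1,2$. For a compact set $Z\subset X$,
\begin{equation}\label{e:ext}
\begin{gathered}
\text{if }e_0|(Z\cap E_0)\text{ extends to a map }Z\to S,\\
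\text{then }\mathcal F|2\text{ is inessential on }Z.
\end{gathered}
\end{equation}
Indeed, such an extension and $e_0$ have a common extension $X\to D$. The zero sets of its two coordinates are partitions with no common point in $Z$.

A map into $S$ defined on a closed subset of a compactum extends over the compactum whenever the complement of the subset is at most one-dimensional \cite{Eng}. So \eqref{e:ext} gives $\dim(\sigma(D)\setminus E_0)\ge2$. By Lemma~\ref{l:curve}, there is an embedding $b:S\to V\setminus E_0$ which is null-homotopic in $V$. Extend $e_0$ by $b^{-1}$ on $b(S)$, then over the at most one-dimensional set $\Gamma$, and then over the closure $E=\overline U$ of an open set $U\supset E_0\cup b(S)\cup\Gamma$. We obtain $e:E\to S$ with
$$e\circ b=id_S.$$
By \eqref{e:ext}, $\mathcal F$ is inessential on $\overline U$. Fix $s_0\in S$ and put $x_0=b(s_0)$.

Choose pairwise disjoint closed squares $Q_1,\dots,Q_N,Q',Q''$ in the interior of $D$. For each of these squares $Q$, let $r_Q:D\setminus\inte Q\to\partial Q$ be the radial projection from the center of $Q$. It maps $S$ homeomorphically onto $\partial Q$. Define $\rho$ as follows.
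\begin{itemize}
\item On $Q_j$ it is a homeomorphism $Q_j\to T_j$ followed by $\sigma$.
\item On $Q=Q'$ and on $Q=Q''$ it is a map into $V$ with $\rho r_Q|S=b$. This is possible because $b$ is null-homotopic in $V$.
\item On $S$ it is constant, with value $x_0$.
\end{itemize}
This partial map into the path connected ANR $V$ is homotopic to a constant, so it extends to $\rho:D\to V$. Put $b_Q=\rho r_Q|S$. Each of the loops $b_Q$ lies in $U$. Finally, put $V_Q=V_j$ for $Q=Q_j$, and $V_Q=V$ for $Q=Q',Q''$. Thus $\rho(Q)\subset V_Q$.

\smallskip
\emph{Step 3. Maps close to $\rho u$.}
Let $u:X\to D$ extend $e$. In the interior of each square $Q$ choose a concentric closed square $Q^-$ with $\rho(Q\setminus\inte Q^-)\subset U$. Take $\alpha>0$ such that the $\alpha$-neighborhoods of $x_0$ and of all the sets $\rho(Q\setminus\inte Q^-)$ lie in $U$, and the $\alpha$-neighborhood of each $\rho(Q)$ lies in $V_Q$.

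By (A1), every $g$ sufficiently close to $\rho u$ is the end of a homotopy $h_t$, with $h_0=\rho u$ and $h_1=g$, whose tracks have diameters less than $\alpha$. Fix such a $g$. Since $\rho u(\overline U)=\{x_0\}$, we have $g(\overline U)\subset U$. By Lemma~\ref{l:descent}, it remains to verify $(*)$ for $k=2$.

So let $O\supset U$ be open with $g(O)\subset O$. Let $Z$ be a compact set such that $\mathcal F|2$ is essential on $Z$ and $g(Z)\subset O$. The open set $\widetilde O=g^{-1}(O)$ contains $O\cup E\cup Z$.

Choose $\lambda:D\to[0,1]$ equal to $1$ on every $Q^-$ and to $0$ on every $\partial Q$, and put
$$\tilde g(x)=h_{\lambda(u(x))}(x).$$
If $u(x)\in Q$, then $\tilde g(x)\in V_Q$, and either $\tilde g(x)=g(x)$ or $\tilde g(x)\in U$. Hence
\begin{equation}\label{e:tilde}
\tilde g\bigl(\widetilde O\cap u^{-1}(Q)\bigr)\subset O\cap V_Q,\qquad \tilde g=\rho u\ \text{ on }u^{-1}(\partial Q).
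\end{equation}
For each square $Q$ we can therefore define a map $\Phi_Q:\widetilde O\to O\cap V_Q$ by
$$\Phi_Q(x)=\begin{cases}\tilde g(x)&\text{if }u(x)\in Q,\\ \rho r_Qu(x)&\text{if }u(x)\notin\inte Q.\end{cases}$$
It satisfies
\begin{equation}\label{e:phi}
\Phi_Q|E=b_Q\circ e,\qquad\text{and in particular}\qquad\Phi_Q\circ b=b_Q.
\end{equation}

\smallskip
\emph{Step 4. Doubling the fundamental group.}
Let $H=\pi_1(O,x_0)$ and $\beta=[b]\in H$. Form a space $Y$ from $D_0=D\setminus(\inte Q'\cup\inte Q'')$ and two disjoint copies $O'$, $O''$ of $O$, by attaching $\partial Q'$ to $O'$ and $\partial Q''$ to $O''$ via $\rho$.

The group $\pi_1(D_0,s_0)$ is freely generated by two loops which go around the two holes and whose product is $[S]$. Van Kampen's theorem gives an identification $\pi_1(Y,s_0)=H*H$ under which $[S]=\beta'\beta''$. Here $\beta'$ and $\beta''$ are the copies of $\beta$ in the two factors.

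Define $\Psi:O\to Y$ by letting $\Psi(x)=u(x)$ if $u(x)\in D_0$. If $u(x)$ lies in $Q'$ or in $Q''$, let $\Psi(x)$ be the copy of $\tilde g(x)$ in $O'$ or in $O''$, respectively. By \eqref{e:tilde}, $\Psi$ is well defined and continuous. The loop $\Psi b$ is the inclusion of $S$, so
$$\Psi_*:H\to H*H,\qquad\Psi_*(\beta)=\beta'\beta''.$$
Apply $\Psi_*$ repeatedly to all free factors. For every $M=2^n$ we get a homomorphism from $H$ to the free product of $M$ copies of $H$ that sends $\beta$ to the product of the $M$ copies of $\beta$.

\smallskip
\emph{Step 5. Each loop $b_{Q_j}$ is null-homotopic in $O\cap V_j$.}
Suppose this fails for some $j$. By \eqref{e:phi}, the map $\Phi_{Q_j}|O$ induces a homomorphism $H\to J=\pi_1(O\cap V_j,b_{Q_j}(s_0))$ sending $\beta$ to a nontrivial element. Apply it to each free factor in Step~4. For arbitrarily large $M$, we get a homomorphism from $H$ to the free product of $M$ copies of $J$ that sends $\beta$ to a word as in Lemma~\ref{l:group}. Consequently,
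\begin{equation}\label{e:prim}
\begin{gathered}
\text{every finitely generated subgroup }P\subset H\text{ containing }\beta\\
\text{has a homomorphism }P\to\mathbb Z\text{ sending }\beta\text{ to }1.
\end{gathered}
\end{equation}

Let $\Phi=\Phi_{Q'}$ and $K=\Phi(Z)\cup b(S)$. By (A3), the inclusion $K\to O$ is homotopic to a composition
$$K\xrightarrow{\ a\ }R\xrightarrow{\ a'\ }O,$$
where $R$ is a finite polyhedron. Changing the base point along the track of $x_0$, we regard $a'_*\pi_1(R,a(x_0))$ as a finitely generated subgroup of $H$, and then $a'_*[ab]=\beta$. By \eqref{e:prim}, some homomorphism $\pi_1(R,a(x_0))\to\mathbb Z$ sends $[ab]$ to $1$. It is induced by a map $c:R\to S$, which we take to be constant on the other components of $R$. Thus $cab:S\to S$ is homotopic to the identity.

By \eqref{e:phi}, the map $ca\Phi:Z\to S$ equals $(cab)\circ e$ on $Z\cap E$. So $e|(Z\cap E)$ is homotopic to a map that extends over $Z$. By the homotopy extension theorem it extends over $Z$ itself. In view of \eqref{e:ext}, this contradicts the essentiality of $\mathcal F|2$ on $Z$.

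\smallskip
\emph{Step 6. Conclusion.}
By Step~5, $\sigma|\bigcup_j\partial T_j$ extends to a map $\sigma':D\to O$ with $\sigma'(T_j)\subset V_j$ for all $j$. By \eqref{e:adm}, $\mathcal F$ is essential on $\sigma'(D)$, and hence on $\overline O$. This proves $(*)$, and Lemma~\ref{l:descent} gives $\dim CR(g)\ge m$.
\end{proof}

\begin{theorem}\label{t:main}
Let $X$ be a compact ANR, let $m\ge1$, and let $\mathcal W_m$ be the interior of the set $\{g\in C(X,X):\dim CR(g)\ge m\}$.
\begin{enumerate}
\item If $\delta_2(X)\ge m+2$, then $\mathcal W_m$ is nonempty. Hence $\crd(X)\ge\delta_2(X)-2$.
\item If $\delta_2(V)\ge m+2$ for every nonempty open $V\subset X$, then $\mathcal W_m$ is dense in $C(X,X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Proposition~\ref{p:main} to a component $V$ of $X$ with $\delta_2(V)\ge m+2$.

For (2), fix $f$ and $\alpha>0$, and take $\epsilon$ from (A2). Follow an orbit of $f$ until it first comes within $\epsilon$ of one of its earlier points. This gives distinct points $x_0,\dots,x_{n-1}$ with $d(f(x_i),x_{i+1})<\epsilon$, the indices being taken modulo $n$. Choose connected open neighborhoods $W_i$ of $x_i$, with disjoint closures, so small that every map $\overline{W_i}\to W_{i+1}$ is $\epsilon$-close to $f|\overline{W_i}$.

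Apply Proposition~\ref{p:main} to $V=W_0$. Put $\tau_0=\rho$, and let $u_0:X\to D$ extend $e$. For $1\le i<n$ we have $\dim W_i\ge\delta_2(W_i)\ge2$, so Lemma~\ref{l:curve} gives $\tau_i:D\to W_i$ which is injective on $S$. Choose $u_i:X\to D$ with $u_i\tau_i|S=id_S$. By (A2), there is a map $f_1$, $\alpha$-close to $f$, which equals $\tau_{i+1}u_i$ on each $\overline{W_i}$. On $\overline{W_0}$ we have $f_1^n=\rho u$, where
$$u=(u_{n-1}\tau_{n-1})\cdots(u_1\tau_1)u_0$$
is an extension of $e$.

Let $g$ be sufficiently close to $f_1$. By (A2), $g^n|\overline{W_0}$ extends to a map $h\in C(X,X)$ so close to $\rho u$ that $h(X)\subset W_0$ and $\dim CR(h)\ge m$. All sufficiently fine closed chains of $h$ lie in $W_0$. Therefore $CR(h)\subset CR(g^n)\subset CR(g)$, and $f_1\in\mathcal W_m$.
\end{proof}

\section{Generalized manifolds and three-dimensional ANRs}\label{s:gm}

A \emph{generalized $n$-manifold} will mean a finite-dimensional compact ANR $X$ with $H_*(X,X\setminus\{x\};\mathbb Z)\cong H_*(\mathbb R^n,\mathbb R^n\setminus\{0\};\mathbb Z)$ for all $x$. Such a space has dimension $n$, and a closed subset has dimension $n$ exactly when its interior is nonempty. By duality, if $Y\subset X$ is closed and $W\subset X$ is open, then
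\begin{equation}\label{e:dual}
H_j(W,W\setminus Y;\mathbb Z)=0\qquad\text{for }j<n-\dim Y.
\end{equation}
See \cite[Ch.~V]{Bre} for these facts.

A closed set $Y\subset X$ is a \emph{$Z_k$-set} if the maps $I^k\to X\setminus Y$ are dense in $C(I^k,X)$. We use the following consequence of the Hurewicz theorem, proved by Banakh, Cauty and Karassev \cite{BCK}; see also \cite[Proposition~1.1]{KV}. \emph{If $Y$ is a $Z_2$-set in an ANR, and $H_j(W,W\setminus Y;\mathbb Z)=0$ for all open $W$ and all $j\le k$, then $Y$ is a $Z_k$-set.}

\begin{lemma}\label{l:gm}
If $X$ is a generalized $n$-manifold and $k\ge\max\{2,\delta_2(X)\}$, then $\delta_k(X)\le k$.
\end{lemma}

\begin{proof}
Suppose that $\delta_k(X)>k$, so that $k<n$. By Lemma~\ref{l:stable}, some family of $k+1$ pairs is essential on the images of all maps in a nonempty open set $\mathcal V\subset C(I^k,X)$. Choose a dense sequence in $C(D,X)$ whose images $K_1,K_2,\dots$ have dimension at most $k$.

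Given countably many nonempty closed sets $F_j\subset X$, any pair of disjoint closed sets has a partition $L$ with $\dim(L\cap F_j)<\dim F_j$ for all $j$. Indeed, each $F_j$ contains a zero-dimensional $F_\sigma$-set whose removal lowers its dimension. The union of these sets is zero-dimensional, and $L$ can be chosen to miss it \cite{Eng}.

Apply this $k+1$ times, to the intersections of $X,K_1,K_2,\dots$ with the partitions already chosen. We get partitions for our $k+1$ pairs whose intersection $Y$ satisfies $\dim Y\le n-k-1$ and misses every $K_j$. Thus $Y$ is a $Z_2$-set. By \eqref{e:dual} and the theorem just quoted, it is a $Z_k$-set. So the image of some map in $\mathcal V$ misses $Y$, contrary to essentiality.
\end{proof}

\begin{theorem}\label{t:formula}
Let $X$ be a generalized manifold, or a compact ANR of dimension at most $3$. Then
$$\crd(X)=\max\{\delta_2(X)-2,\,0\}.$$
In particular, the following conditions are equivalent:
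\begin{enumerate}
\item $X$ belongs to 0-$CR$;
\item every map $D\to X$ can be approximated by maps with at most two-dimensional images;
\item $X$ satisfies $(\Delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $d=\max\{2,\delta_2(X)\}$. The inequality $\delta_k(X)\le k$ holds for $k=0,1$ and for all $k\ge d$. For generalized manifolds this is Lemma~\ref{l:gm}, and for $\dim X\le3$ it is obvious. So it can fail only for the $d-2$ values $2,\dots,d-1$. Theorem~\ref{t:upper} gives $\crd(X)\le d-2$, and Theorem~\ref{t:main} gives the opposite inequality. Each of (1)--(3) says that $d=2$.
\end{proof}

For every $n\ge3$, Daverman and Walsh \cite{DW} constructed a generalized $n$-manifold $X_n$, a cell-like image of the $n$-sphere, with the following property. \emph{Every map $D\to X_n$ that is injective on $S$ has an image with nonempty interior.}

\begin{theorem}\label{t:ghastly}
A generic $f\in C(X_n,X_n)$ has $\dim CR(f)=n-2$. The maps with $\dim CR(f)<n-2$ form a nowhere dense set.
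\end{theorem}

\begin{proof}
Let $V\subset X_n$ be open and nonempty. In a generalized manifold of dimension at least $3$, any two paths can be approximated by paths with disjoint images \cite[Proposition~26.3]{Dav}. By (A2) and Baire's theorem, a generic $\sigma\in C(D,V)$ is therefore injective on $S$, and so $\dim\sigma(D)=n$. If $\delta_2(V)$ were less than $n$, a generic $\sigma$ would have an image of smaller dimension. Hence $\delta_2(V)=n$. Apply Theorems~\ref{t:main}(2) and~\ref{t:formula}.
\end{proof}

In dimension three the criterion can be stated in terms of points.

\begin{corollary}
A generalized $3$-manifold belongs to 0-$CR$ if and only if the points $x$ for which $\{x\}$ is a $Z_2$-set are dense in it.
\end{corollary}

\begin{proof}
If $\delta_2(X)\le2$, some dense sequence in $C(D,X)$ has nowhere dense images. The points outside all these images are $Z_2$-sets, and they are dense. Conversely, given a countable dense set of such points, a generic map $D\to X$ misses all of them. Its image has empty interior, so it is at most two-dimensional. Apply Theorem~\ref{t:formula}.
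\end{proof}

In higher dimensions, generic dynamics gives a sufficient condition for being a manifold factor.

\begin{corollary}
Let a generalized $n$-manifold $X$, $n\ge4$, be a cell-like image of a closed $n$-manifold. If $X$ belongs to 0-$CR$, then $X\times\mathbb R$ is a manifold.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:formula}, every map $D\to X$ is approximable by maps with at most two-dimensional images. By \eqref{e:dual}, such an image is nowhere dense and separates no connected open set, so paths can be pushed off it. Thus $X$ has the disjoint arc-disc property. By a theorem of Daverman \cite{Dav81}, which rests on Edwards' approximation theorem, a cell-like image as above with this property is a codimension one manifold factor; see also \cite{HR}.
\end{proof}

The converse is false, because the spaces $X_n$ are codimension one manifold factors \cite{DW,HR}.

\section{Cubes, products, cones and suspensions}\label{s:cubes}

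For cubes of dimension greater than $2$, the work of Steps 4 and 5 above can be avoided by adding a cube to the space.

\begin{theorem}\label{t:cubes}
For every compact ANR $X$ and every $k\ge1$,
$$\crd(X\sqcup I^k)\ge\delta_k(X)-k.$$
Consequently, $X$ satisfies $(\Delta)$ if and only if $X\sqcup I^k$ belongs to 0-$CR$ for every $k$.
\end{theorem}

\begin{proof}
Let $\delta_k(X)\ge r>k$. Take $\mathcal F$ and $\mathcal V\subset C(I^k,X)$ from Lemma~\ref{l:stable}, and let $\sigma\in\mathcal V$. We regard $\mathcal F$ as a family in $X\sqcup I^k$. A subfamily is essential on a compact set $Z$ exactly when it is essential on $Z\cap X$.

Define a self-map $f$ of $X\sqcup I^k$ as follows. On $X$ it is a map into $I^k$ whose $i$th coordinate is $-1$ on $A_i$ and $1$ on $B_i$, for $i\le k$. On $I^k$ it is a map into $X$ with $f(y/2)=\sigma(y)$ for $y\in I^k$.

Let $g$ be sufficiently close to $f$. Then $y\mapsto g(y/2)$ belongs to $\mathcal V$, and $g(X)\subset I^k$. Moreover, for $y\in\frac12I^k$ and $i\le k$, the set $\{x\in X:g_i(x)=y_i\}$ is a partition between $A_i$ and $B_i$. So if $\mathcal F|k$ is essential on $Z$, then $g(Z)\supset\frac12I^k$, and $\mathcal F$ is essential on $g^2(Z)$. This verifies $(*)$ with $U=\emptyset$, and Lemma~\ref{l:descent} gives $\dim CR(g)\ge r-k$.

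For the last statement, note that $X\sqcup I^k$ satisfies $(\Delta)$ whenever $X$ does, and use Corollary~\ref{c:delta}.
\end{proof}

\begin{corollary}
Let $\mathcal X$ consist of those members of 0-$CR$ which are generalized manifolds or ANRs of dimension at most $3$. Countable products of spaces from $\mathcal X$, and cones and suspensions over spaces from $\mathcal X$, belong to 0-$CR$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:formula}, the spaces in $\mathcal X$ satisfy $(\Delta)$. Let $X_1$ and $X_2$ satisfy $(\Delta)$. By (A3) and Lemma~\ref{l:skel}, the identity of $X_i$ is approximable by maps $s_ip_i$ through finely triangulated polyhedra $P_i$, with $\dim s_i(P_i^j)\le j$ for all $j$.

Given $\sigma:I^k\to X_1\times X_2$, push $(p_1\times p_2)\sigma$ within cells into the $k$-skeleton of the cell complex $P_1\times P_2$, and compose with $s_1\times s_2$. The result approximates $\sigma$. Its image lies in the set $\bigcup_js_1(P_1^j)\times s_2(P_2^{k-j})$, which has dimension at most $k$. So finite products satisfy $(\Delta)$.

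The same argument applies to the cone and the suspension over $X_1$, with the cell structure induced by $P_1$ and a fine subdivision of the interval. There the image of the $k$-skeleton lies in the union of the cone or suspension over $s_1(P_1^{k-1})$ and finitely many copies of $s_1(P_1^k)$.

Corollary~\ref{c:delta} now covers all cases except infinite products. These admit retractions, arbitrarily close to the identity, onto finite products. So they belong to 0-$CR$ by \cite[Theorem~2.5]{KOU}.
\end{proof}

\section{Final remarks and questions}\label{s:final}

For an arbitrary compact ANR we have proved the implications
$$(\Delta)\ \Longrightarrow\ X\in\text{0-}CR\ \Longrightarrow\ \delta_2(X)\le2,$$
and we have reversed both of them for generalized manifolds and in dimensions at most $3$. The proof of the second implication depends on free products. Lemma~\ref{l:group} fails for direct sums of abelian groups, as torsion groups show, so the argument does not carry over to higher homotopy groups.

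\begin{question}
Does every compact ANR in 0-$CR$ satisfy $(\Delta)$? By Theorem~\ref{t:cubes} and Corollary~\ref{c:delta}, this asks whether the ANRs in 0-$CR$ are closed under finite disjoint unions. The first case not settled here is $\dim X=\delta_3(X)=4$.
\end{question}

\begin{question}
Is every integer between $0$ and $n-2$ equal to $\crd(X)$ for some generalized $n$-manifold $X$?
\end{question}

\begin{question}
Does every finite-dimensional homogeneous compact ANR belong to 0-$CR$? By Theorem~\ref{t:main}, a positive answer would give $\delta_2(X)\le2$ for all such spaces.
\end{question}

\end{document}
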